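\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem*{Thm*}{Theorem}
\newtheorem*{Quest}{Question}
\theoremstyle{definition}
\newtheorem{Exm}[Thm]{Example}

\newcommand\R{\mathbb{R}}
\newcommand\K{\mathbb{K}}
\renewcommand\P{\mathbb{P}}
\newcommand\sH{\mathcal{H}}
\newcommand\sO{\mathcal{O}}
\DeclareMathOperator\py{py}
\DeclareMathOperator\wid{wd}
\DeclareMathOperator\lspan{span}

\begin{document}
\title[Pythagoras numbers in every degree]{The Pythagoras numbers of varieties of given dimension, codimension, and degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Blekherman, Plaumann, Sinn, and Vinzant proved that $\dim(X)+1$ squares suffice to write any sum of squares of linear forms on a real variety $X$ of minimal degree. We determine which numbers of squares occur for varieties of every dimension $m$, codimension $c$, and degree $d\geq c+2$. Apart from five pairs $(c,d)$ with $d\leq 9$, the Pythagoras number $m+s$ occurs if and only if $2\leq s\leq\min\{c+1,d-c\}$ and $\binom s2\leq (m+1)(d-s)$, where the last inequality must be strict if $s\leq c$. Each of these values is attained by a projection of a rational normal scroll. For the five remaining pairs, at most one further value can occur, and we settle two of them.
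\end{abstract}
\maketitle

\section*{Introduction}
Hilbert showed in 1888 that three squares suffice for every nonnegative ternary quartic. Results of this type are now phrased in terms of the \emph{Pythagoras number} $\py(X)$ of a real projective variety $X$. This is the least $r$ such that every sum of squares of linear forms in $\R[X]$ is a sum of $r$ such squares. Unless otherwise indicated, a variety $X\subset\P^n$ is real, irreducible, and nondegenerate, with dense real points. We write $m\geq1$, $c\geq1$, and $d$ for its dimension, codimension, and degree.

The varieties of minimal degree $d=c+1$ are exactly those on which all nonnegative quadratic forms are sums of squares \cite{BSV}. Blekherman, Plaumann, Sinn, and Vinzant proved that they satisfy $\py(X)=m+1$ \cite[Theorem 1.1]{BPSV}, and Hanselka and Sinn counted the shortest representations on scrolls \cite{HS}. Blekherman, Sinn, Smith, and Velasco showed that $\py(X)\geq m+2$ for all other varieties \cite[Theorems 1.3 and 1.4]{BSSV}. In the next degree, $d=c+2$, one has $\py(X)=m+2$ if $X$ is arithmetically Cohen--Macaulay \cite{CPSV}, and more generally whenever $c\geq3$, by work of Han, Jung, and Park \cite{HJP}. In higher degree, there are the general bounds of \cite{BSSV} and exact values for particular families, such as ternary forms \cite{Sch,BDS,ZCWZN}.

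Our main result lists the possible values in every degree. We call an integer $s$ \emph{admissible} for $(m,c,d)$ if
\[
2\leq s\leq\min\{c+1,\ d-c\}\quad\text{and}\quad \binom s2\leq(m+1)(d-s),
\]
where the last inequality is required to be strict if $s\leq c$.

\begin{Thm*}[Theorem~\ref{thm:main}]
Let $d\geq c+2$, and suppose that $(c,d)$ is not one of $(2,4)$, $(3,6)$, $(4,7)$, $(5,8)$, $(6,9)$. There is a variety of dimension $m$, codimension $c$, and degree $d$ with Pythagoras number $m+s$ if and only if $s$ is admissible.
\end{Thm*}

In particular, this gives the optimal number of squares in terms of $m$, $c$, and $d$, with no assumption on singularities, depth, or linear normality. Admissibility combines the linear bound $\py(X)\leq m+d-c$, which is the bound of \cite{BPSV} when $d=c+1$, with a consequence of Barvinok's rank bound for spectrahedra \cite{Bar,BSSV}. The central point is that there is no further obstruction, not even by a single square.

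\begin{Thm*}[Theorem~\ref{thm:exist}]
For every admissible $s$, some birational projection of a rational normal scroll has dimension $m$, codimension $c$, degree $d$, and Pythagoras number exactly $m+s$.
\end{Thm*}

As in \cite{Sch,BSSV}, we obtain long sums of squares from a face of the cone of sums of squares on which Gram matrices are unique. In those papers the face is cut out by real zeros. Ours is cut out by a signed sum of point evaluations; Laplagne also uses a face of this cone to go beyond the bound from zeros for quinary quartics \cite{Lap}. Uniqueness of the Gram matrix is a maximal rank statement for quadrics through scrolls in special position. For general rational curves, maximal rank is known \cite{BE}. We prove what we need by a degeneration that turns the problem into one of packing the numbers $1,\dots,s-1$ into $m+1$ bins of size $d-s$.

For the linear bound we follow \cite{BSSV} in placing $X$ on a scroll. We find the scroll by adjunction, which Ionescu used to classify smooth varieties in the relevant range of degrees \cite{Ion}. A few varieties escape this method and are treated separately.

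The pairs $(2,4)$ and $(3,6)$ are true exceptions, caused by the projections of the Veronese surface and of $\P^2\times\P^2$. Theorem~\ref{thm:main} settles them completely. For the other three pairs it leaves a single value undecided.

\begin{Quest}
Is there a variety with $m\geq2$ and $(c,d)\in\{(4,7),(5,8),(6,9)\}$ whose Pythagoras number is $m+4$?
\end{Quest}

\section{Varieties with Prescribed Pythagoras Number}

\begin{Thm}\label{thm:exist}
Let $s$ be admissible for $(m,c,d)$. Then a real rational normal scroll of dimension $m$ and degree $d$ has a birational projection $X\subset\P^{m+c}$ of degree $d$ with $\py(X)=m+s$.
\end{Thm}

We define $\py(V)$ in the obvious way for any finite-dimensional space $V$ of real rational functions, or of rational sections of a line bundle. For a nonconstant real rational function $\varphi$, the \emph{width} of $V$ is
\[
\wid_\varphi(V)\ =\ \dim(V+\varphi V)-\dim V\ =\ \dim V-\dim(V\cap\varphi^{-1}V).
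\]
The next lemma is a version of the bound by scrolls in \cite[Section 2]{BSSV}.

\begin{Lem}\label{lem:width}
We have $\py(V)\leq\wid_\varphi(V)+1$.
\end{Lem}

\begin{proof}
Multiplication by $1$ and by $\varphi$ span a pencil of maps $V\cap\varphi^{-1}V\to V$, all of whose nonzero complex members are injective. By Kronecker's normal form, $V$ has a basis consisting of $\wid_\varphi(V)$ chains $v,\varphi v,\dots,\varphi^av$. If all chains have length one, the claim is trivial. Otherwise this basis satisfies the equations of a real rational normal scroll of dimension $\wid_\varphi(V)$, and \cite[Theorem 1.1]{BPSV} applies.
\end{proof}

Fix $s\geq2$ and put $k=s-1$ and $N=d-s$. A \emph{configuration} consists of $d$ triples $(\theta_i,\eta_i,v_i)$, where the $\theta_i$ are distinct real numbers, the $\eta_i$ are real linear forms in $y_1,\dots,y_m$, and the $v_i$ are nonzero vectors in $\R^s$. We set
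\[
w_i=\frac{\eta_i(y)}{t-\theta_i},\qquad x=\sum_{i=1}^d w_iv_i,\qquad \sH=\lspan(y_1,\dots,y_m,w_1,\dots,w_d),
\]
and we let $W\subset\sH$ be the span of the $y_\alpha$ and the $s$ coordinates of $x$.

Suppose that all $\eta_i$ are nonzero. The $y_\alpha$ and the $w_i$ generate a vector bundle $E\supset\sO^m$ of rank $m$ and degree $d$ on $\P^1$, with $H^0(E)=\sH$. So $\sH$ is the space of linear forms on a rational normal scroll of dimension $m$ and degree $d$. A quadratic relation among the generators of $W$ has the form
\[
Q(x,x)+2\sum_\alpha y_\alpha\xi_\alpha(x)+q(y)=0,
\]
where $Q$ is a symmetric bilinear form and the $\xi_\alpha$ are linear forms on $\R^s$. Its polar parts at $t=\theta_i$ give
\begin{equation}\label{eq:polar}
Q(v_i,v_i)=0,\qquad \sum_{j\neq i}\frac{Q(v_i,v_j)}{\theta_i-\theta_j}\,\eta_j+\sum_\alpha\xi_\alpha(v_i)\,y_\alpha=0\qquad(1\leq i\leq d).
\end{equation}
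We call a configuration \emph{quadric-free} if this linear system in $(Q,\xi)$ has only the zero solution. The condition is open, and it makes sense even if some $\eta_i$ vanish. If it holds and no $\eta_i$ vanishes, then the $m+s$ generators of $W$ satisfy no quadratic relation.

Call a list of vectors $v_i$ in a real vector space $T$ \emph{balanced} if there is a relation $\sum\lambda_iv_iv_i^T=0$, with all $\lambda_i\neq0$, in which the vectors with negative coefficients form a basis of $T$.

\begin{Prop}\label{prop:config}
Suppose that $N\geq k$ and $\binom{k+1}2\leq(m+1)N$.
\begin{itemize}
\item[(a)] There is a quadric-free configuration with all $\eta_i\neq0$.
\item[(b)] If $\binom{k+1}2<(m+1)N$, it can be chosen so that $v_1,\dots,v_{d-1}$ is a balanced list in a hyperplane $T\subset\R^s$ and $v_d\notin T$.
\end{itemize}
\end{Prop}

The proof needs two lemmas. The first is a variant of a result of Straight and Schillo \cite{SS}.

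\begin{Lem}\label{lem:bins}
If $N\geq k$ and $\binom{k+1}2\leq\mu N$, then $1,\dots,k$ can be distributed into $\mu$ bins, each with sum at most $N$. If $\mu\geq2$ and the second inequality is strict, we can arrange that some bin not containing $k$ has sum less than $N$.
\end{Lem}

\begin{proof}
We use induction on $k$. Suppose first that $N\geq2k$. If $k\leq2\mu$, put at most two numbers in each bin. Otherwise put the $2\mu$ largest numbers into the bins in pairs of sum $2k-2\mu+1$. This leaves $k'=k-2\mu$ numbers and capacity $N'\geq2\mu-1$ in each bin, with $\binom{k'+1}2\leq\mu N'$. The first of these inequalities gives $N'\geq k'$ if $k'\leq2\mu-1$, and the second does so otherwise. So induction applies.

If $N<2k$, fill one bin with $j$ and $N-j$ for each $N/2<j\leq k$, ignoring $0$. What remains is $1,\dots,N-k-1$, and also $N/2$ if $N$ is even. For odd $N$, induction applies directly. For even $N$, cut the remaining bins in half, use one half for $N/2$, and apply induction to the other halves.

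For the last claim, suppose that only the bin containing $k$ has sum less than $N$. Let $i$ be the least number outside it. Move $i$ into this bin and, if $i>1$, move $i-1$ to the old bin of $i$.
\end{proof}

\begin{Lem}\label{lem:balanced}
\begin{itemize}
\item[(a)] The values of a real parametrization of a rational normal curve of degree $\beta\geq0$ at $2\beta+2$ distinct real parameters are balanced in $\R^{\beta+1}$.
\item[(b)] Suppose that a list is a limit of balanced lists in $T$. It remains so after appending a vector of $T$. After appending two vectors of $T\oplus\R$ outside $T$, it is a limit of balanced lists in $T\oplus\R$.
\end{itemize}
\end{Lem}

\begin{proof}
(a) Any $\beta+1$ of the vectors are independent, and the matrices $v_iv_i^T$ span at most $2\beta+1$ dimensions. So there is a nontrivial relation. If it had at most $\beta$ positive coefficients, a nonzero linear form vanishing on the corresponding vectors would vanish on all vectors in the relation. These would then be independent, which is impossible. The same holds for the negative coefficients.

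(b) We may start from a balanced list. Choose coordinates in which the positive and the negative part of its relation both equal the identity matrix $I$. For $v\in T$, write $I+\varepsilon vv^T=G_\varepsilon G_\varepsilon^T$ with $G_\varepsilon\to I$ as $\varepsilon\to0^+$. Give $v$ the coefficient $\varepsilon$ and apply $G_\varepsilon$ to the negative vectors. For two vectors outside $T$, we may assume that they are $e=(0,1)$ and $v=(v',1)$. Block Cholesky factorization gives
\[
\begin{pmatrix}I&0\\0&0\end{pmatrix}+\varepsilon vv^T=G_\varepsilon\begin{pmatrix}I&0\\0&\varepsilon'\end{pmatrix}G_\varepsilon^T
\]
with $\varepsilon'>0$ and $G_\varepsilon$ tending to the identity. Give $v$ and $e$ the coefficients $\varepsilon$ and $-\varepsilon'$, and again apply $G_\varepsilon$ to the negative vectors.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:config}]
By openness, we may allow $\eta_i=0$. Distribute $1,\dots,k$ into bins $B_0,\dots,B_m$ by Lemma~\ref{lem:bins}. Assign to each $j$ an interval $I_j=\{a_j,\dots,b_j\}\subset\{1,\dots,N\}$ with $j$ elements, so that the intervals from any one bin are disjoint. For a large real number $\rho$, put
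\[
\tau_0=0,\qquad \tau_j=-\rho^{a_j+b_j}-j,\qquad \gamma_j=\rho^{b_j},\qquad t_l=\rho^{2l}
\]
for $1\leq j\leq k$ and $1\leq l\leq N$. Let $e_0,\dots,e_k$ be the standard basis of $\R^s$, and let $R(t)$ be the diagonal matrix with entries $1/(t-\tau_j)$. Our configuration consists of the triples
\[
(\tau_j,0,e_j)\ \ (j\in B_0\cup\{0\}),\qquad (\tau_j,\gamma_jy_\alpha,e_j)\ \ (j\in B_\alpha,\ \alpha\geq1),\qquad (t_l,0,R(t_l)z_l),
\]
where $z_1,\dots,z_N\in\R^s$ remain to be chosen.

\emph{Step 1: passing to a skew form.} The equations \eqref{eq:polar} for the first $s$ triples say that $Q_{ij}=(\tau_j-\tau_i)\Omega_{ij}$ for a skew form $\Omega$, and that $\xi_\alpha(e_i)=\sum_{j\in B_\alpha}\gamma_j\Omega_{ij}$. Put $g_\alpha=\sum_{j\in B_\alpha}\gamma_je_j$ for $\alpha\geq1$. In view of the identities
\[
\frac{\tau_j-\tau_i}{t-\tau_j}+1=\frac{t-\tau_i}{t-\tau_j},\qquad \frac{\tau_j-\tau_i}{(t-\tau_i)(t-\tau_j)}=\frac1{t-\tau_j}-\frac1{t-\tau_i},
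\]
the remaining equations become
\begin{equation}\label{eq:skew}
\Omega(z_l,R(t_l)z_l)=0,\qquad \Omega(z_l,R(t_l)g_\alpha)=0\qquad(1\leq l\leq N,\ 1\leq\alpha\leq m).
\end{equation}

\emph{Step 2: linearizing in $z_l$.} Put
\[
g_0=e_0+\sum_{j\in B_0}\frac{\gamma_j}{\tau_j}e_j,\qquad p_{l\alpha}=\sum_{j\in B_\alpha}\frac{\gamma_j}{t_l-\tau_j}e_j\quad(0\leq\alpha\leq m).
\]
Then $R(t_l)g_0=(g_0+p_{l0})/t_l$, and $R(t_l)g_\alpha=p_{l\alpha}$ for $\alpha\geq1$. Identify $\R^s/\R g_0$ with $\R^k=\lspan(e_1,\dots,e_k)$. Let $z_l=g_0+\varepsilon\tilde\zeta_l+O(\varepsilon^2)$, and let $\zeta_l\in\R^k$ be the class of $\tilde\zeta_l$. As unknowns we use the restrictions $\omega$ of $\Omega$ and $u$ of $\varepsilon^{-1}\Omega(g_0,\cdot)$ to $\R^k$. Divide \eqref{eq:skew} by $\varepsilon$ and let $\varepsilon\to0$. Up to nonzero factors, the limit is
\begin{equation}\label{eq:linear}
u(p_{l\alpha})+\omega(\zeta_l,p_{l\alpha})=0\qquad(1\leq l\leq N,\ 0\leq\alpha\leq m).
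\end{equation}
If \eqref{eq:linear} forces $u=\omega=0$, the configuration is quadric-free for small $\varepsilon\neq0$.

\emph{Step 3: a triangular limit.} For $j\in B_\alpha$, the coefficient of $e_j$ in $\rho^lp_{l\alpha}$ is
\[
\bigl(\rho^{l-b_j}+\rho^{a_j-l}+j\rho^{-l-b_j}\bigr)^{-1}.
\]
As $\rho\to\infty$, it stays bounded away from zero if $l\in I_j$, and it tends to zero otherwise. So the direction of $p_{l\alpha}$ tends to that of $e_j$ when $l\in I_j$. Suppose that $\zeta_l\to\zeta_l^\infty$. The equations \eqref{eq:linear}, suitably scaled, then have among their limits
\[
u(e_j)+\omega(\zeta_l^\infty,e_j)=0\qquad(1\leq j\leq k,\ l\in I_j).
\]
Let $\pi_j\colon\R^k\to\R^{j-1}$ be the projection to the first $j-1$ coordinates, and consider the condition
\begin{equation}\label{eq:affine}
\text{the $j$ points $\pi_j(\zeta^\infty_l)$, $l\in I_j$, are affinely independent.}
\end{equation}
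If it holds for every $j$, descending induction on $j$ gives $u(e_j)=0$ and $\omega(\cdot,e_j)=0$. So \eqref{eq:linear} has only the zero solution for large $\rho$. General vectors $\zeta_l=\zeta_l^\infty$ satisfy \eqref{eq:affine}, which proves (a).

\emph{Step 4: special position.} For (b), choose the bins so that $k\notin B_0$ and $B_0$ has sum less than $N$. Write $B_0=\{j_1,\dots,j_\beta\}$, and let $j_{\beta+1}<\dots<j_{k-1}$ be the other elements of $\{1,\dots,k-1\}$. Put $F_i=\lspan(e_{j_1},\dots,e_{j_i})$ and $T_i=\R e_0\oplus F_i$. For $0\leq i\leq\beta$, let $l_i=1+j_1+\dots+j_i$, and for $1\leq i\leq\beta$ take $I_{j_i}=\{l_{i-1}+1,\dots,l_i\}$. Since $N\geq k$, we can extend this to a list of distinct indices $l_0,\dots,l_{k-1}$. We choose the $z_l$ as follows.
\begin{itemize}
\item For $l=l_i$ with $i\leq\beta$, let $R(t_l)z_l=R(t_l+\varepsilon\sigma_i)g_0$. Then $\zeta_l=-\sigma_ip_{l0}/t_l$. Take $\sigma_0=0$, and for $i\geq1$ choose $\sigma_i$ as a function of $\rho$ so that $\zeta_l^\infty=e_{j_i}$.
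\item For $l=l_i$ with $i>\beta$, let $z_l=g_0+\varepsilon\zeta_l$ with $\zeta_l$ general in $F_i$.
\item For all other $l$, let $z_l=g_0+\varepsilon\zeta_l$ with $\zeta_l$ general in $F_{k-1}$.
\end{itemize}

We check \eqref{eq:affine} for a given $j$. The indices of the first kind in $I_j$, if there are any, are $l_p,\dots,l_q$ with $j_{p+1}+\dots+j_q<j$. They give the points $e_{j_{p+1}},\dots,e_{j_q}$ and one more point, which is $0$ or $e_{j_p}$. These are affinely independent. Now add the indices $l_i\in I_j$ of the second kind, in increasing order of $i$. If $j_i<j$, the new point lies outside $\pi_j(F_{i-1})$, which contains the earlier points. If $j_i\geq j$, the new point is general in $\pi_j(F_i)=\R^{j-1}$. The points of the third kind are general in $\R^{j-1}$ as well. So \eqref{eq:affine} holds, and the configuration is quadric-free for large $\rho$ and then small $\varepsilon\neq0$.

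All its vectors other than $e_k$ lie in the hyperplane $T=T_{k-1}$. The $2\beta+2$ vectors $e_0,e_{j_1},\dots,e_{j_\beta}$ and $R(t_{l_i})z_{l_i}$, $i\leq\beta$, represent points with distinct parameters on the rational normal curve $t\mapsto R(t)g_0$ in $\P(T_\beta)$. So they are balanced in $T_\beta$. For each $i>\beta$, the two vectors $e_{j_i}$ and $R(t_{l_i})z_{l_i}$ lie in $T_i\setminus T_{i-1}$. By Lemma~\ref{lem:balanced}, the $d-1$ vectors in $T$ form a limit of balanced lists. A small perturbation proves (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
Admissibility gives $N\geq c\geq k$, so Proposition~\ref{prop:config} applies. Suppose first that $s=c+1$. By part (a), a general subspace of $\sH$ of dimension $m+s$ satisfies no quadratic relation. It defines a birational projection $X$ of degree $d$. Gram matrices on $X$ are unique, so $\py(X)=m+s$.

Now let $s\leq c$, and take a configuration as in part (b), with relation $\sum_{i<d}\lambda_iv_iv_i^T=0$. Write $h_i$ for the coefficient of $w_i$ in $h\in\sH$. The coefficient of $(t-\theta_i)^{-2}$ in $hh'$ is $h_ih_i'\eta_i^2$. So there is a linear functional $L$ on $\sH^2$ with $L(hh')=\sum_{i<d}\lambda_ih_ih_i'$. Let
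\[
V=\Bigl\{h\in\sH\ :\ \sum_{i<d}\lambda_ih_iv_i=0\Bigr\},
\]
which has codimension $k$ in $\sH$. The form $\sum\lambda_ih_i^2$ on $\R^{d-1}$ is nondegenerate with $k$ negative squares, and the image of $W$ is a totally isotropic subspace of dimension $k$. Since $W$ contains the $y_\alpha$ and $w_d$, it is the full preimage of this subspace, while $V$ is the preimage of its orthogonal complement. Therefore $L(h^2)\geq0$ on $V$, with equality exactly on $W$.

Let $W\subset V'\subset V$, and let $f$ be the sum of the squares of a basis of $W$. Since $L(f)=0$, every representation of $f$ by squares from $V'$ uses only elements of $W$. Its Gram matrix is then the identity. Hence $\py(V')\geq m+s$.

Next we show that $V'$ can be chosen in any dimension between $\dim W$ and $\dim V$ so that $\wid_t(V')\leq m+k$. This holds for $V$ itself, because $\dim(\sH+t\sH)=d+2m$. Suppose that it holds for some $V'\neq W$, and put $U=V'\cap t^{-1}V'$. The functional $L$ gives an inner product on $V'/W$, and $\langle tu,u'\rangle=\langle u,tu'\rangle$ for $u,u'\in U$. If $U\to V'/W$ is not onto, let $e\neq0$ be orthogonal to its image. If it is onto, then $t$ induces a self-adjoint operator on $V'/W$, and we let $e$ be an eigenvector. In both cases, $\langle e,u\rangle=\langle e,tu\rangle=0$ is at most one condition on $u\in U$. So the hyperplane $e^\perp\subset V'$ contains $W$ and has width at most $m+k$.

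Since $\dim V=m+N+1\geq m+c+1$, we can take $\dim V'=m+c+1$. Lemma~\ref{lem:width} then gives $\py(V')=m+s$. Finally, $W$ generates $E$ because all $v_i\neq0$, and the ratios of $y_1,\dots,y_m,w_d$ generate the function field of $\P(E)$. So $V'$ defines a birational morphism from $\P(E)$ onto a variety of degree $d$ in $\P^{m+c}$.
\end{proof}

\section{Upper Bounds on the Length of Representations}

\begin{Thm}\label{thm:upper}
Let $X$ be a variety with $\py(X)=m+s$.
\begin{itemize}
\item[(a)] We have $s\leq c+1$ and $\binom s2\leq(m+1)(d-s)$. The latter inequality is strict if $s\leq c$.
\item[(b)] We have $s\leq d-c$, except that $s=d-c+1$ is not excluded if $m\geq4$ and $(c,d)=(3,6)$, or if $m\geq2$ and $(c,d)\in\{(2,4),(4,7),(5,8),(6,9)\}$.
\end{itemize}
\end{Thm}

Put $V=\R[X]_1$. Let $Y\to X$ be a real resolution, let $H$ be the pullback of a hyperplane, and let $Y=Y_m\supset\dots\supset Y_1=C$ be successive general hyperplane sections. We write $g$ for the genus of $C$ and put $\kappa=d-2g+2$.

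\begin{proof}[Proof of Theorem~\ref{thm:upper}(a)]
Clearly $\py(X)\leq n+1$. If $X$ lies on no quadric, equality holds and $\binom{\py(X)+1}2=\dim\R[X]_2$. Otherwise $\binom{\py(X)+1}2<\dim\R[X]_2$ by \cite[Theorem 2.1]{BSSV}. Restriction to the $Y_i$ gives $h^0(Y_i,H)\leq d+i$, and hence
\[
\dim\R[X]_2\ \leq\ h^0(Y,2H)\ \leq\ 2d+1+\sum_{i=2}^m(d+i)\ =\ (m+1)d+\binom{m+1}2.
\]
Now use the identity $\binom{m+s+1}2=\binom{m+1}2+(m+1)s+\binom s2$.
\end{proof}

For part (b) we may assume $d\leq2c$, since otherwise it follows from (a). We may also assume that $X$ is not a cone. Indeed, forming a cone preserves $c$ and $d$, and completing the square shows that it adds at most one to the Pythagoras number. Since $h^0(C,H)\geq c+2$, Clifford's theorem shows that $H$ is nonspecial on $C$. Therefore
\begin{equation}\label{eq:nu}
\nu:=d-g-c-1\geq0\qquad\text{and}\qquad\kappa\geq4+2\nu.
\end{equation}
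Call a nonconstant real rational function $\varphi$ \emph{good} if $\dim(V+\varphi V)\leq d+2m$. By Lemma~\ref{lem:width}, the existence of a good function implies $\py(X)\leq m+d-c$.

\begin{Lem}\label{lem:fibration}
Suppose that $X$ has a dominant real rational map to a smooth curve $B$ of genus $q$, whose general fiber is irreducible of degree $e$. If $e(q+1)\leq g+1$, there is a good function.
\end{Lem}

\begin{proof}
We may assume that $Y\to B$ is a morphism. A sum of $q+1$ general real points of $B$ has $h^0=2$. Let $M$ be its pullback to $Y$, and let $\varphi\in H^0(M)$ be nonconstant. For $i\geq2$, the fibers of $Y_i\to B$ are connected by Bertini's theorem, so $h^0(Y_i,M)=2$. Hence
\[
\dim(V+\varphi V)\leq h^0(Y,H+M)\leq2(m-1)+h^0(C,H+M)\leq d+2m.\qedhere
\]
\end{proof}

\begin{Lem}\label{lem:irregular}
If $m=1$ or $q=h^1(\sO_Y)>0$, there is a good function.
\end{Lem}

\begin{proof}
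For $m=1$, apply Lemma~\ref{lem:fibration} with $B=C$. Let $m\geq2$. The surface $Y_2$ has irregularity $q$ by Kawamata--Viehweg vanishing. It is birationally ruled, because $K\cdot H=-\kappa<0$. A nonzero $2$-form on $Y$ would restrict to a nonzero $2$-form on $Y_2$, so there is none. The Albanese map of $Y$ is therefore a real fibration over a curve of genus $q$, and it restricts to the ruling of $Y_2$.

Let $F$ be a fiber of the ruling and $e=H\cdot F$. On a relatively minimal model, $2H+eK$ is orthogonal to $F$, so it has square zero, and $K^2=8(1-q)$. The multiplicities $m_i$ of $H$ at the points blown up satisfy $0\leq m_i\leq e$, since $H$ is nef. Thus
\[
d-e\kappa\ =\ 2e^2(q-1)+\sum m_i(e-m_i)\ \geq\ 2e(q-1).
\]
As $\kappa\geq4$, we get $2g-2=d-\kappa\geq4(e-1)+2e(q-1)$. This is the inequality $e(q+1)\leq g+1$ of Lemma~\ref{lem:fibration}.
\end{proof}

From now on, let $m\geq2$ and $h^1(\sO_Y)=0$, and put $\sH=H^0(Y,H)$. By Green's theorem \cite[Theorem 4.a.1]{Gre}, the embedding of $C$ by $|H|$ is projectively normal and has property $N_{\kappa-3}$, that is, the resolution of its ideal starts with quadrics and is linear for $\kappa-3$ steps. Since $h^1(\sO_{Y_i})=0$ for $i\geq2$, the section ring of $Y_i$ maps onto that of $Y_{i-1}$ in degree one, and inductively in all degrees. So $\sH$ maps $Y$ onto a normal, arithmetically Cohen--Macaulay variety $X'$ with curve section $C$ and property $N_{\kappa-3}$. We have
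\[
\dim\sH=m+d-g,\qquad h^0(Y,2H)=(m+1)d+\binom{m+1}2-mg.
\]
The subspace $V\subset\sH$ is base-point-free of codimension $\nu$, and $X'$ is not a cone because $X$ is not. The proof of part (a) now shows that $\py(X)\geq m+s$ implies
\begin{equation}\label{eq:refined}
\binom s2\leq g+(m+1)(d-g-s),\quad\text{with strict inequality if }s\leq c.
\end{equation}

A variety with property $N_p$, $p\leq c$, has Pythagoras number at most $n+1-p$ by \cite[Theorem 1.1(ii)]{BSSV}. If $\nu=0$, then $X=X'$ and $\kappa-3=2c+1-d$, so (b) holds. We may therefore assume that $\nu\geq1$, and hence that $\kappa\geq6$.

Fix a general real point $o\in X'$. Let $S'$ be the section of $X'$ by $m-2$ generic hyperplanes through $o$, defined over the field $\K$ generated over $\R$ by their coefficients. It is a normal surface. Its preimage $S$ in $Y$ is smooth and has a $\K$-point. It is geometrically rational, since $h^1(\sO_S)=0$ and $K\cdot H<0$. Divisors on $S$ and $S'$ are understood to be defined over $\K$. We call a divisor $M$ \emph{small} if $h^0(M)\geq2$ and $H\cdot M\leq g+1$.

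\begin{Lem}\label{lem:extend}
Every Weil divisor class $M$ on $S'$ is the restriction of a real class $\tilde M$ on $X'$. If $H^1(S',M-jH)=0$ for all $j\geq1$, then $H^0(X',\tilde M)\otimes\K\to H^0(S',M)$ is onto, for any such $\tilde M$.
\end{Lem}

\begin{proof}
Let $X'=X_m'\supset\dots\supset X_2'=S'$ be the successive generic sections. Each $X_i'\setminus\{o\}$ is a localization of a vector bundle over $X'\setminus\{o\}$, namely the incidence variety. This gives the first claim, and it shows that $\sO(\tilde M)$ restricts to a reflexive sheaf on each $X_i'$. By the lemma of Enriques--Severi--Zariski, $H^1(X_i',\tilde M-jH)=0$ for large $j$. The restriction sequences, with ascending induction on $i$ and descending induction on $j$, give this vanishing for all $i\geq2$ and $j\geq1$. The case $j=1$ yields surjectivity.
\end{proof}

\begin{Lem}\label{lem:small}
If $S$ has a small divisor, there is a good function.
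\end{Lem}

\begin{proof}
Since $h^1(\sO_Y)=0$, every curve dominated by $X'$ has genus zero. By Lemma~\ref{lem:fibration}, it is enough to find a real pencil on $X'$ whose moving components have degree at most $g+1$.

Push the small divisor to $S'$ and take its moving part. If this is composed with a pencil, pass to that pencil, which is defined over $\K$ because $S(\K)\neq\emptyset$. We obtain a small divisor $F$ whose general member is geometrically irreducible. Such a curve spans a projective space of dimension at most $g+1$, so
\[
h^0(S',H-F)\ \geq\ (d-g+2)-(g+2)\ =\ \kappa-2.
\]
Let $D$ be the moving part of $|H-F|$.

Suppose first that $|D|$ is composed with a pencil $|G|$. Then $H\sim aG+\Phi$, with $\Phi$ effective and $a\geq\kappa-3$. Put $M=G+\lfloor\Phi/a\rfloor$. For $j\geq1$, the divisor $jH-M$ is the round-up of a $\mathbb Q$-divisor $P$ numerically equivalent to $(j-1/a)H$. On a normal projective surface in characteristic zero, $H^1(-\lceil P\rceil)=0$ for every nef and big $\mathbb Q$-divisor $P$, by \cite[Theorem 5.1]{Sak} and duality. Lemma~\ref{lem:extend} gives $h^0(X',\tilde M)\geq2$. The degree of $\tilde M$ is at most $d/(\kappa-3)\leq1+(2g+1)/3<g+2$, so we are done.

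Otherwise the general member of $|D|$ is irreducible. Each $|D+(j-1)H|$ then contains a reduced connected curve. Since $H^1(\sO_{S'})=0$, the divisor $M=H-D$ satisfies the vanishing in Lemma~\ref{lem:extend}. So the moving part $\tilde P$ of $|\tilde M|$ restricts to the moving part $P$ of $|M|$. If $|P|$ is composed with a pencil, this pencil is $|F|$, because $M-F$ is effective. The moving components of $|\tilde P|$ then have degree at most $g+1$, and we are done. If not, the general member of $|P|$ is irreducible, and Lemma~\ref{lem:extend} applies to $H-P$ for the same reason. It gives
\[
h^0(X',H-\tilde P)\ \geq\ h^0(S',D)\ \geq\ \kappa-2.
\]
Let $\varphi$ be the ratio of two independent real sections of $\tilde P$. Then $\dim(\sH\cap\varphi^{-1}\sH)\geq\kappa-2$, so $\dim(\sH+\varphi\sH)\leq d+2m$, and $\varphi$ is good.
\end{proof}

We look for small divisors by the classical process of iterated adjunction.

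\begin{Lem}\label{lem:adjunction}
If $S$ has no small divisor, then one of the following holds.
\begin{itemize}
\item[(i)] $g=0$ and $d=4$.
\item[(ii)] $g=1$ and $6\leq d\leq9$. If $d\geq7$, then $S'$ is a smooth, anticanonically embedded del Pezzo surface.
\item[(iii)] $C$ is a canonical complete intersection, either of type $(2,3)$ with $\kappa\leq10$ or of type $(2,2,2)$ with $\kappa\leq8$.
\item[(iv)] $S'$ is a smooth quadric of Picard number one over $\K$, embedded by cubics. Here $g=4$ and $\kappa=12$.
\end{itemize}
\end{Lem}

\begin{proof}
Put $S_0=S$ and $H_0=H$. Given a nef divisor $H_i$ on $S_i$, run the minimal model program for $K+H_i$ over $\K$. It contracts only $(-1)$-curves orthogonal to $H_i$, so $H_i$ descends to the resulting smooth surface $S_{i+1}$. If $K_{S_{i+1}}+H_i$ is nef, call it $H_{i+1}$ and continue. We identify divisors with their pullbacks to $S$. Since $H\cdot H_i\leq d-i\kappa$, the process stops at some $i=\ell$. Then $Z=S_{\ell+1}$ is a Mori fiber space, and $K_Z+H_\ell$ is negative on its fibers. As $Z$ has a $\K$-point, it is a conic bundle over $\P^1$ of Picard number two, or $\P^2$, or a quadric with Picard group generated by the plane section, or a del Pezzo surface with Picard group generated by $K_Z$; see \cite{Isk}.

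Put $\kappa_i=-K\cdot H_i$ and $g_i=1+\frac12H_i\cdot(H_i+K)$. Then $\kappa_{i-1}-\kappa_i=K_{S_i}^2$ is nondecreasing, so the sequence $\kappa_i$ is concave. Moreover $g_{i-1}-g_i=\kappa_i$. Since $\kappa_0\geq6$, we get
\begin{equation}\label{eq:genus}
g\ =\ g_\ell+\sum_{i=1}^\ell\kappa_i\ \geq\ g_\ell+3(\ell-1)+\tfrac12(\ell+1)\kappa_\ell\qquad\text{if }\ell\geq1.
\end{equation}
A divisor $M$ on $S_\ell$ has degree $H\cdot M=H_\ell\cdot M-\ell K\cdot M$.

\emph{Case 1: $Z$ is a conic bundle with fiber $F$.} If $H_\ell\cdot F=1$, there are no singular fibers, so $g_\ell=0$ and $\kappa_\ell\geq2$. Then $g\geq2\ell$ and $H\cdot F=2\ell+1$. Otherwise $H_\ell=aF$ with $a\geq0$, and $\ell\geq1$. Then $g_\ell=1-a$ and $\kappa_\ell=2a$, so $g\geq3\ell-2$, while $H\cdot F=2\ell$. In both situations $F$ is small.

\emph{Case 2: $Z=\P^2$ and $H_\ell$ has degree $a\in\{1,2\}$.} If $\ell=0$, then $\kappa\geq6$ gives (i). If $\ell\geq1$, then $g+1\geq3\ell+3a-2\geq3\ell+a$ by \eqref{eq:genus}, so a line is small.

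\emph{Case 3: $Z$ is a quadric and $H_\ell$ is the plane section $h$.} Here $\ell\geq1$, $H\cdot h=4\ell+2$, and $g+1\geq5\ell$. Since $h$ is not small, $\ell=1$, $g=4$, and $\kappa=4+K_{S_1}^2\leq12$. The curve $C$ maps birationally onto a cubic section of $Z$, and hence isomorphically, as the genera agree. If $\kappa=11$, then $S_1$ is the blow-up of $Z$ in a $\K$-point, and the plane sections through this point have degree $5$, so they are small. This leaves (iii) and (iv).

\emph{Case 4: $Z$ has Picard number one and $H_\ell=0$.} Then $\ell\geq1$, and $A=-K_{S_\ell}=H_{\ell-1}$ is nef. By concavity, $\delta=A^2=\kappa_{\ell-1}$ is positive. So $S_\ell$ is a weak del Pezzo surface, $h^0(A)=\delta+1$, and $H\cdot M=\ell A\cdot M$ for divisors $M$ on $S_\ell$. If $\delta\geq7$, then $S_\ell$ is $\P^2$ blown up in at most two points or a quadric blown up in at most one.

If $\ell=1$, then $g=1$ and $d=\delta$. For $d\geq7$, the surface $S_1$ has no $(-2)$-curve unless it is $\P^2$ blown up in two infinitely near points. In that case the lines through the first point are small. So we obtain (ii).

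Let $\ell\geq2$. Concavity of $\kappa_0,\dots,\kappa_{\ell-1}$ gives
\begin{equation}\label{eq:delta}
g+1\ \geq\ 3\ell-4+\tfrac12\ell\delta.
\end{equation}
Since $A$ is not small, $\ell\delta\geq g+2$. Hence $\delta\geq4$ or $(\ell,\delta)=(2,3)$. If $\ell=2$ and $\delta\in\{3,4\}$, then $g=\delta+1$ and $\kappa\leq2\delta$. The curve $C$ maps birationally onto a quadric section of the anticanonical model of $S_\ell$, which has arithmetic genus $g$. This gives (iii).

In the remaining cases, \eqref{eq:delta} gives $g+1\geq3\ell$. Therefore
\begin{equation}\label{eq:nopencil}
\text{$S_\ell$ has no divisor $M$ with $h^0(M)\geq2$ and $A\cdot M\leq3$.}
\end{equation}
Nor is $S_\ell$ a quadric, since then $g+1\geq4\ell$ and the plane section is small. It follows that $4\leq\delta\leq6$. We claim that $S_\ell$ arises by base change from a real surface with real points. This will finish the proof. Indeed, by Comessatti's classification \cite{Kol}, a geometrically rational real surface with real points and $K^2\geq4$ contracts to a conic bundle, to $\P^2$, or to a quadric. The fibers, the lines, or the plane sections through a blown-up real point or conjugate pair then contradict \eqref{eq:nopencil}.

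To prove the claim, note that $\kappa_i\geq\delta$ for $i<\ell$. So $g\geq1+(\ell-1)\delta$ and $d>\ell\delta$. The divisor $K_S+H-A$ has $\chi=g-(\ell-1)\delta\geq1$ and $h^2=0$. Its degree is $2g-2-\ell\delta\leq g-4$, so $h^0\leq1$, and hence $h^1=0$. By duality, $H^1(S,A-H)=0$. Restricting to $C$, on which $A-H$ has negative degree, we get $H^1(S,A-jH)=0$ for all $j\geq1$. The direct image of $\sO(A)$ on $S'$ inherits this vanishing, and in particular it is reflexive. So Lemma~\ref{lem:extend} applies. The restriction map there is also injective, because $\ell\delta<d$. We obtain a real rational map $\psi\colon X'\dashrightarrow\P^\delta$ that restricts to the anticanonical map of $S_\ell$.

It remains to see that $\psi(X')$ is a surface, since $S_\ell$ is then the base change of its minimal resolution. This is clear if $m=2$. Otherwise take two general surface sections through $o$ in a common threefold section. Their images $Z_1$ and $Z_2$ are possibly singular del Pezzo surfaces of degree $\delta$. Their ideals are generated by quadrics, with linear first syzygies if $\delta\geq5$. Both contain the image of the common curve section, which is irreducible of degree $\ell\delta$. If $\ell\geq3$, every quadric containing $Z_1$ contains $Z_2$, by B\'ezout's theorem. If $\ell=2$, this holds for all but at most one member of a suitable basis of these quadrics. But then $\delta\geq5$, and a linear syzygy involving the last quadric shows that it also vanishes on $Z_2$. So $Z_1=Z_2$. Changing one hyperplane at a time, we see that all general surface sections through $o$ have the same image.
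\end{proof}

Case (iv) requires a variant of Hilbert's argument for ternary quartics.

\begin{Lem}\label{lem:sphere}
Let $Z\subset\P^3$ be a smooth real quadric with real points whose Picard group is generated by the plane section $h$. If $V$ is a base-point-free hyperplane in $\sH=H^0(Z,3h)$, then $\py(V)\leq8$.
\end{Lem}

\begin{proof}
The set $\Sigma$ of sums of eight squares is closed. Suppose that $f_1^2+\dots+f_9^2\notin\Sigma$. After a perturbation, $f_1,\dots,f_8$ have no common zero. Let $f=f_1^2+\dots+f_8^2+tf_9^2$, where $t\in[0,1)$ is maximal with $f\in\Sigma$. Then $f$ is not a sum of seven squares, and it is not an interior point of $\Sigma\subset V^2$. Let $W$ be the span of eight forms whose squares sum to $f$. It has dimension $8$ and no real base point. By the implicit function theorem, some nonzero functional $L$ on $H^0(6h)$ vanishes on $WV$.

Let $J=\{u\in\sH: L(u\sH)=0\}$. Since $V$ is a hyperplane, $\dim(W\cap J)\geq7$. Either $J\subset V$, or $J+V=\sH$ and then $W\subset J$. So we can shorten $f$, and reach a contradiction, once we show that
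\[
\py(J)\leq6\qquad\text{and}\qquad\py(J\cap V)\leq7.
\]
If $J$ has a fixed curve, it lies in the product of a linear form with $H^0(2h)$. Any seven of its elements then satisfy a quadratic relation, as $h^0(4h)=25<28$. Adding a multiple of such a relation to a positive definite Gram matrix lowers its rank, so both bounds hold.

Otherwise the general member $\Gamma$ of $J$ is an integral curve of arithmetic genus $4$, because a subspace of $\sH$ composed with a pencil has dimension at most $4$. The functional $L$ factors through the finite scheme cut on $\Gamma$ by a second member of $J$. Let $B$ be the smallest subscheme through which it factors, and let $b\geq1$ be its length. After trivializing $\sO(h)$ near $B$, the pairing $L(uv)$ on $\sO_B$ is nondegenerate. Let
\[
a=h^1(\Gamma,I_B(3h))=\dim\operatorname{Hom}(I_B(3h),\omega_\Gamma)
\]
be the codimension of the image of $\sH$ in $\sO_B$. The image of $J$ is orthogonal to it, so $\dim J\leq1+h^0(\Gamma,I_B(3h))+a$. The pairing of $H^0(\Gamma,I_B(3h))$ with $\operatorname{Hom}(I_B(3h),\omega_\Gamma)$ into $H^0(\omega_\Gamma)$ has no zero divisors over $\mathbb C$. If $a>0$, Hopf's lemma gives $h^0(\Gamma,I_B(3h))+a\leq5$, contradicting $\dim J\geq7$. So $a=0$, and $J$ is the space of cubics vanishing on $B$, of dimension $16-b$.

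If $b=1$, then $B$ is a real base point of $W$, which is impossible. So $B$ has a real subscheme $B'$ of length two. Let $\ell_0,\ell_1$ be independent real linear forms vanishing on $B'$. By duality, the annihilator of the ideal of $B'$ in $\sO_B$ has dimension two. The quadrics $u$ that restrict into it form a space of dimension at least $9-(b-2)=\dim J-5$, and they satisfy $\ell_0u,\ell_1u\in J$. For $\varphi=\ell_1/\ell_0$, we get $\wid_\varphi(J)\leq5$ and $\wid_\varphi(J\cap V)\leq6$. Now apply Lemma~\ref{lem:width}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}(b)]
Suppose that $\py(X)>m+d-c$. By the reductions above and Lemma~\ref{lem:small}, we are in one of the cases of Lemma~\ref{lem:adjunction}, with $m\geq2$ and $\nu\geq1$. Taking $s=d-c+1=g+\nu+2$ in \eqref{eq:refined} gives
\begin{equation}\label{eq:violate}
\binom{g+\nu+2}2-g\ \leq\ (m+1)(\kappa-\nu-4).
\end{equation}
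We bound $m$ by the theorem of Zak and L'vovsky \cite[Theorem 1.3]{Lop}. Let $Z\subset\P^r$ be a smooth linear section of positive dimension of the variety $X'$, which is not a cone. If $Z$ is not a quadric and $H^0(N_Z(-2))=0$, the theorem says that
\[
m-\dim Z\ \leq\ \alpha(Z):=h^0(N_Z(-1))-r-1.
\]
The vanishing holds here by property $N_2$. Indeed, a section of $N_Z(-2)$ assigns constants to the quadrics through $Z$, compatibly with all linear syzygies. It is then compatible with the Koszul syzygies, so it is zero.

In case (i), \eqref{eq:nu} gives $(c,d)=(2,4)$. In case (ii) with $d=6$, it gives $c=3$, and \eqref{eq:violate} gives $m\geq4$. In both cases $d-c+1=c+1$, as claimed.

In case (ii) with $d\geq7$, let $Z$ be a general surface section. The Euler and normal sequences show that $\alpha(Z)$ is the dimension of the kernel of $H^1(T_Z(-1))\to H^1(T_{\P^d}(-1)|_Z)$. This map is dual to the nonzero map $H^1(\Omega_{\P^d}|_Z)\to H^1(\Omega_Z)$, and $h^1(\Omega_Z)=10-d$. So $m\leq11-d$. For $s=5$, inequality \eqref{eq:refined} would give $10\leq1+(12-d)(d-6)$. This fails for $d=7,8$. For $d=9$ it is an equality, which is excluded because $c\geq5$. Hence $\py(X)\leq m+4$. As $d-c=\nu+2$, we conclude that $d=c+3$ and $\py(X)=m+4$.

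In cases (iii) and (iv), $\alpha(C)$ is the corank of the Gaussian map of $H$ and $K_C$ \cite[Lemma 3.1]{Lop}. The divisor $H$ is nonspecial, and $H^0(K_C)\otimes H^0(H)\to H^0(K_C+H)$ is onto. So the conormal sequence of the canonical embedding identifies this corank with $h^0(N_{\rm can}(-H))$, where $N_{\rm can}$ is the normal bundle of the canonical curve.

If $g=5$, then $\alpha(C)=3h^0(2K_C-H)\leq3$, because $2K_C-H$ has degree $8-\kappa\leq2$. The right side of \eqref{eq:violate} is at most $15$, while the left side is at least $23$. If $g=4$, then $\alpha(C)=h^0(2K_C-H)+h^0(3K_C-H)$, and these divisors have degrees $6-\kappa$ and $12-\kappa$. Since $C$ is not hyperelliptic, we get the following upper bounds:
\[
\begin{array}{c|cccccc}
\kappa&6&7&8&9&10&12\\\hline
\alpha(C)&5&3&2&2&1&1\\
(m+1)(\kappa-5)&7&10&12&16&15&21
\end{array}
\]
The left side of \eqref{eq:violate} is $17$ for $\nu=1$ and at least $24$ for $\nu\geq2$. So we are in case (iv), with $m=2$, $\K=\R$, and $\nu=1$. Then $m+d-c=8$, and Lemma~\ref{lem:sphere} gives a contradiction.
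\end{proof}

\section{The List of Possible Values}

\begin{Thm}\label{thm:main}
Let $m,c\geq1$ and $d\geq c+2$. The Pythagoras numbers of varieties of dimension $m$, codimension $c$, and degree $d$ are exactly the numbers $m+s$ with $s$ admissible, together with
\begin{itemize}
\item[(a)] $m+3$, if $(c,d)=(2,4)$ and $m\geq2$;
\item[(b)] $m+4$, if $(c,d)=(3,6)$ and $m\geq4$;
\item[(c)] possibly $m+4$, if $(c,d)\in\{(4,7),(5,8),(6,9)\}$ and $m\geq2$.
\end{itemize}
\end{Thm}

\begin{proof}
No other values occur, by Theorem~\ref{thm:upper} and the bound $\py(X)\geq m+2$ of \cite{BSSV}. The admissible values occur by Theorem~\ref{thm:exist}. For (a) and (b), consider the symmetric, respectively arbitrary, $3\times3$ matrices $M$ of rank one. They form the Veronese surface and $\P^2\times\P^2$, of degrees $4$ and $6$. The identity matrix lies on no secant or tangent line, so projection from it is an isomorphism onto a variety of codimension $2$, respectively $3$. The quadrics through the original variety are $\operatorname{tr}(A\operatorname{adj}M)$, with $A$ symmetric in the first case. Such a quadric is singular at the identity only if $A=\operatorname{tr}(A)I$, that is, $A=0$. So the projections and the cones over them lie on no quadric, and they have Pythagoras number $n+1$.
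\end{proof}

A variety lies on no quadric exactly when $s=c+1$. This case of the theorem is free of the uncertainty in (c).

\begin{Cor}
The least degree of a variety of dimension $m$ and codimension $c$ that lies on no quadric is
\[
c+1+\max\left\{c,\ \left\lceil\frac{c(c+1)}{2(m+1)}\right\rceil\right\},
\]
except that it is $2c$ if $c=2$ and $m\geq2$, or if $c=3$ and $m\geq4$.\qed
\end{Cor}

\begin{Exm}
Let $c=10$. Table~\ref{tab:ten} gives the least degree in which the Pythagoras number $m+s$ occurs. It then occurs in every larger degree as well. For instance, every sum of squares on a surface of degree $21$ in $\P^{12}$ is a sum of ten squares, and each of the numbers $4,\dots,10$ is the Pythagoras number of such a surface.
\end{Exm}

\begin{table}[h]
\begin{tabular}{c|cccccccccc}
$s$&2&3&4&5&6&7&8&9&10&11\\\hline
$m=1$&12&13&14&15&16&18&23&28&33&39\\
$m=2$&12&13&14&15&16&17&18&22&26&30\\
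$m=3$&12&13&14&15&16&17&18&19&22&25
\end{tabular}
\medskip
\caption{The least degree of a variety of codimension $10$ with $\py(X)=m+s$.}\label{tab:ten}
\end{table}

\end{document}
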